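# The stationary Hall effect of interacting Brownian charges beyond the mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary state of a Hall bar with reflecting edges is obtained from the inertial Langevin equations of $N$ point charges, at any Hall angle and with all Coulomb correlations retained. It is proved that a) the current density is exactly proportional to the carrier density, b) at weak coupling both follow the nonlinear Poisson–Boltzmann profile at every point, edges included, with a relative error of order at most $(n_0\lambda_D^3)^{-1/2}$, uniformly in the size of the bar, and c) at any coupling the edge currents and the deviation of the Hall voltage from its textbook value obey explicit bounds that do not depend on the width. The boundary current proportional to the density gradient, predicted by an earlier stochastic treatment, is shown to be absent.

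## I. Introduction

When a current flows along a conducting bar in a magnetic field, carriers are pushed towards one edge until their electric field balances the Lorentz force [1]. The accumulated charge is expected to occupy a layer of about one Debye length $\lambda_D$. Since this charge is mobile, it should also modify the current near the edges.

Two different predictions exist for this modification. From the principle of least dissipation, Creff et al. [2] found an edge current proportional to the excess density $\delta n$. Déjardin and Wegrowe [3] started from Langevin equations and found one proportional to $d\delta n/dy$. Their derivation assumes overdamped motion, a small Hall angle and a small $\delta n$. Both works neglect correlations between carriers, and neither estimates the resulting error.

Such an estimate is difficult even at equilibrium. Profiles near a charged wall are known from Debye–Hückel theory and from a solvable two-dimensional model [4]. Screening has been proved by cluster expansions, for jellium with conducting boundaries and for charge-symmetric systems with insulating ones [5]. For point charges, there are local laws for spatial averages [6], and pointwise asymptotics when the temperature grows with $N$ [7]. Recent work on the fluid phase concerns two dimensions [8]. Closest in method is Thoma's maximum principle [9], which bounds the density from above, up to a constant factor, uniformly in $N$. We know of no two-sided pointwise estimate for three-dimensional jellium that is uniform in the volume and holds up to a wall.

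The aim of this paper is to supply that estimate and to apply it to the Hall effect. The main results are Eq. (25) for the current profile and Eqs. (34) and (35) for arbitrary coupling.

## II. Theoretical background

We consider $N$ carriers of charge $q>0$ and mass $m$ in the bar $|y|\le b/2$, with a uniform neutralizing background of density $n_0$. The edges reflect specularly. As in Ref. [3], variations along $X$ and $Z$ are disregarded, and we do this by making both directions periodic. The applied fields are $E_0\mathbf e_X$ and $B\mathbf e_Z$. The Langevin equations are

$$\dot{\mathbf r}_i=\mathbf v_i,\qquad m\dot{\mathbf v}_i=qE_0\mathbf e_X+q\mathbf v_i\times\mathbf B-\nabla_iU-m\zeta\mathbf v_i+\boldsymbol\lambda_i(t).\tag{1}$$

Here $U$ is the electrostatic energy, and the components of the $\boldsymbol\lambda_i$ are independent Gaussian white noises of strength $2m\zeta kT$. We write $\beta=1/kT$ and

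$$\eta=(m\zeta)^{-1},\qquad\theta_H=qB\eta,\qquad u=q\eta E_0,\qquad E_H=uB=\theta_HE_0 .$$

We first use the familiar Galilean substitution $\mathbf c_i=\mathbf v_i-u\mathbf e_X$. The friction on the drift cancels $qE_0$, and the Lorentz force on the drift is $-qE_H\mathbf e_Y$. With $H=U+qE_H\sum_iy_i$, the Kramers equation [10] for the $N$-particle density becomes

$$\partial_tP=\sum_i\Big[-u\,\partial_{x_i}P-\Big(\mathbf c_i\cdot\nabla_i-\frac{\nabla_iH}{m}\cdot\partial_{\mathbf c_i}\Big)P-\frac qm(\mathbf c_i\times\mathbf B)\cdot\partial_{\mathbf c_i}P+\zeta\,\partial_{\mathbf c_i}\cdot\Big(\mathbf c_i+\frac{kT}m\partial_{\mathbf c_i}\Big)P\Big].\tag{2}$$

Since $H$ is invariant under a common translation along $X$, each of the four sums vanishes for

$$P_s\propto\exp\Big[-\beta\Big(\sum_i\tfrac12m\mathbf c_i^2+H\Big)\Big],\tag{3}$$

which also satisfies the reflection condition.

This solution is unique among normalized densities regular enough for integration by parts. To see this, multiply the stationary Eq. (2) by $\ln(P/P_s)$ and integrate. The first three sums give boundary fluxes, which cancel by specular reflection. The last gives $\sum_i\int P\,|\partial_{\mathbf c_i}\ln(P/P_s)|^2=0$, so $P/P_s$ depends on positions only. Equation (2) then requires $\sum_i\mathbf v_i\cdot\nabla_i(P/P_s)=0$ for all velocities, whence $P=P_s$.

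In Eq. (3), velocities are independent of positions and have mean $u\mathbf e_X$. The particle current density is therefore

$$j_X(y)=u\,n(y),\qquad j_Y=j_Z=0.\tag{4}$$

It remains to find the density $n(y)$ of the correlated system. From now on lengths are measured in units of $\lambda_D=(\varepsilon kT/q^2n_0)^{1/2}$, where $\varepsilon$ is the permittivity. We set

$$L=\frac b{\lambda_D},\qquad f=-\beta qE_H\lambda_D,\qquad g=\frac1{n_0\lambda_D^3},\qquad\nu=\frac n{n_0}.$$

Both periods equal $\ell$, and $A=\ell^2$, so that $N=AL/g$. Angular brackets denote averages over $P_s$, and an overbar denotes an average across the width. Subscripts $\pm$ denote values at $y=\pm L/2$. Densities are extended by zero outside the bar.

Let $G$ be the periodic solution of $-\nabla^2G=\delta$ for which $G+|y|/2A\to0$ as $|y|\to\infty$. By scaling from $\ell=1$,

$$\Big|G(\mathbf r)-\frac1{4\pi|\mathbf r|}\Big|\le\frac{\rm const}{\ell}\qquad(|y|\le\ell),\tag{5}$$

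where $|\mathbf r|$ is the distance to the nearest image of the origin. For a function of $y$ alone, $G*\nu=-\frac12\int|y-y'|\nu(y')dy'$. Up to a constant,

$$\beta H=g\sum_{i<j}G(\mathbf r_i-\mathbf r_j)+\sum_i\big(\tfrac12y_i^2-fy_i\big).\tag{6}$$

The mean potential $V(y)$ of the carriers and background is given by $\beta qV=G*\nu+y^2/2+\text{const}$. We define $w=fy-\beta qV$ and fix the constant by $\overline w=0$. Then, exactly,

$$w''=\nu-1,\qquad w'_\pm=f.\tag{7}$$

Mean-field theory closes this equation with a Boltzmann factor:

$$w_*''=\nu_*-1,\qquad\nu_*=e^{w_*},\qquad w'_{*\pm}=f.\tag{8}$$

Its unique solution minimizes the strictly convex, coercive functional $\int(\frac12w'^2-fw'+e^w-w)\,dy$, and satisfies $\overline{\nu_*}=1$. Since $(w_*')''=\nu_*w_*'$, the maximum principle gives $|w_*'|\le|f|$.

Let $\varphi(\nu)=\nu-1-\ln\nu$. The quantity $\frac12w_*'^2-\varphi(\nu_*)$ is constant, and it is nonnegative because $\nu_*=1$ somewhere. Hence $\nu_{\min}\le\nu_*\le\nu_{\max}$, where $\nu_{\min}$ and $\nu_{\max}$ are the roots of $\varphi=f^2/2$. A second use of the maximum principle gives

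$$\sqrt{2\varphi(\nu_*)}\le|w_*'|\le|f|\,\frac{\cosh(\sqrt{\nu_{\min}}\,y)}{\cosh(\sqrt{\nu_{\min}}\,L/2)}.\tag{9}$$

Thus $\nu_*-1$ decays exponentially away from the edges. In a wide bar the constant above tends to zero, and the two edge values tend to $\nu_{\min}$ and $\nu_{\max}$.

## III. Application to the Hall bar

We first compare $\nu$ with $\nu_*$. Up to Eq. (25) we assume

$$L\ge2,\qquad\ell\ge2L,\qquad|f|\le f_0,\qquad g\le g_0\le1.\tag{10}$$

Here $f_0$ is arbitrary. The threshold $g_0$, the constants $C$ and those implied by $O(\cdot)$ depend on $f_0$ only. We put $R=\sqrt g/2$.

*The potential seen by one carrier.* Inside the bar, $fy-y^2/2=w_*+G*\nu_*+\text{const}$, because both sides have second derivative $-1$ and the same slope at $L/2$. For a set $X$ of $N-1$ or $N-2$ points of the bar, define for all $y$

$$\chi_X(\mathbf r)=G*\nu_*-g\sum_{\mathbf r_j\in X}G(\mathbf r-\mathbf r_j)-c_X,\qquad\pi_X=\frac{\nu_*e^{\chi_X}}{AL},\tag{11}$$

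with $c_X$ chosen so that $\int\pi_X=1$. Write $\chi$ for the case $X'=\{\mathbf r_1,\dots,\mathbf r_{N-1}\}$ and $\chi^\circ$ for $X^\circ=\{\mathbf r_1,\dots,\mathbf r_{N-2}\}$. By Eq. (6), $\pi_{X'}$ is the conditional density of $\mathbf r_N$. Therefore

$$\nu=\nu_*M,\qquad M(y)=\langle e^{\chi(\mathbf r)}\rangle,\tag{12}$$

and we must show that $M$ is close to 1.

We have $\nabla^2\chi_X=g\sum_j\delta_{\mathbf r_j}-\nu_*$. By Green's formula, the mean of $\chi_X$ over a sphere of radius $s\le1$ centred at $\mathbf r$ is

$$\chi_X(\mathbf r)+g\sum_jG_s(\mathbf r-\mathbf r_j)-G_s*\nu_*,\qquad G_s(\mathbf r)=\frac1{4\pi}\max\Big(\frac1{|\mathbf r|}-\frac1s,\,0\Big).\tag{13}$$

Since $\int G_s=s^2/6$, the mean over this sphere, or over the ball it bounds, is at least $\chi_X(\mathbf r)-Cs^2$. Averaging over spheres in this way is the basic tool of Ref. [9], where it is traced to Leblé and Lieb.

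Outside the bar, $\chi_X$ is harmonic and behaves at infinity as $-(N-|X|)g|y|/2A$. Its maximum $\chi_{\max}$ is therefore attained in the bar. On the unit ball around the maximizer, the nonnegative function $\chi_{\max}-\chi_X$ has mean at most $C$. One half of this ball lies in the bar, and the mean there is at most $2C$. Jensen's inequality on that half gives $AL\ge e^{\chi_{\max}}/C$. Hence $\pi_X\le C$ for every configuration.

With Eq. (5), this bound gives $\int\pi_X(\mathbf r)G(\mathbf r-\mathbf r')d\mathbf r\le C$. Using Jensen's inequality on one side and $G\ge-C$ on the other,

$$Z_X(\mathbf r')\equiv\int\pi_X(\mathbf r)e^{-gG(\mathbf r-\mathbf r')}d\mathbf r=e^{O(g)}\qquad(|y'|\le L/2+1).$$

Adding a carrier at $\mathbf r'$ changes $c_X$ by $\ln Z_X(\mathbf r')$, so that

$$\chi_{X^\circ\cup\mathbf r'}(\mathbf r)=\chi^\circ(\mathbf r)-gG(\mathbf r-\mathbf r')+O(g).\tag{14}$$

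Given $X^\circ$, the density of $\mathbf r_{N-1}$ is proportional to $\pi_{X^\circ}Z_{X^\circ}$, and so equals $e^{O(g)}\pi_{X^\circ}$. It follows that

$$\langle e^{\chi^\circ(\mathbf r)}\rangle=e^{O(g)}M(y)\qquad(|y|\le L/2+1).\tag{15}$$

By exchangeability of the carriers, it also follows that for any $F\ge0$

$$\Big\langle g\sum_{j<N}F(\mathbf r_j;X'\setminus\mathbf r_j)\Big\rangle=e^{O(g)}\int\nu_*(y')\big\langle e^{\chi^\circ(\mathbf r')}F(\mathbf r';X^\circ)\big\rangle d\mathbf r'.\tag{16}$$

*Upper bound on the density.* The spherical mean of a function of $y$ is its mean over $[y-s,y+s]$. By Hölder's inequality, the mean of $\ln M$ is at least $\ln\langle\exp(\text{mean of }\chi)\rangle$. We insert Eq. (13) and apply Jensen's inequality with the weight $e^{\chi(\mathbf r)}/M$. This gives

$$\frac1{2s}\int_{-s}^s\ln\frac{M(y+t)}{M(y)}\,dt\ \ge\ \frac1{M(y)}\Big\langle e^{\chi(\mathbf r)}g\sum_{j<N}G_s(\mathbf r-\mathbf r_j)\Big\rangle-G_s*\nu_*.\tag{17}$$

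The function $M$ is continuous and tends to zero at infinity, by dominated convergence. Dropping the nonnegative first term on the right shows that $\ln M-G*\nu_*$ is convex. Outside the bar, $\ln M$ is thus convex and decreases with $|y|$. For $y\ge L/2-R$, its one-sided slopes are consequently at most $\nu_{\max}R$. The mirror statement holds at the other edge.

We now introduce the barrier

$$h(y)=\frac{2\nu_{\max}R\cosh y}{\sinh(L/2-1/2)}.$$

It satisfies $0\le h=h''\le6\nu_{\max}R$ in the bar, and $|h'|\ge2\nu_{\max}R$ for $|y|\ge L/2-R$. Hence $\ln M-h$ attains its maximum at some $y_0$ with $|y_0|\le L/2-R$.

Apply Eq. (17) with $s=R$ at a point $\mathbf r_0$ of ordinate $y_0$. The left side is at most the same expression for $h$, hence at most $\nu_{\max}R^3$. The ball of radius $R$ around $\mathbf r_0$ lies in the bar, and $\nu_*=\nu_*(y_0)e^{O(R)}$ on it. By Eqs. (5), (14) and (16), the average on the right side equals

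$$e^{O(R)}\nu_*(y_0)\int G_R(\mathbf t)\,e^{-g/4\pi|\mathbf t|}\big\langle e^{\chi^\circ(\mathbf r_0)+\chi^\circ(\mathbf r_0+\mathbf t)}\big\rangle d\mathbf t.\tag{18}$$

The mean of $e^{\chi^\circ(\mathbf r_0+\mathbf t)}$ over the directions of $\mathbf t$ is at least $e^{\chi^\circ(\mathbf r_0)-CR^2}$. By the Cauchy–Schwarz inequality and Eq. (15), $\langle e^{2\chi^\circ(\mathbf r_0)}\rangle\ge e^{-Cg}M(y_0)^2$. Finally, $e^{-x}\ge1-x$ gives

$$\int G_R(\mathbf t)\,e^{-g/4\pi|\mathbf t|}d\mathbf t\ge\frac{R^2}6-\frac{gR}{8\pi}=\frac{R^2}6\Big(1-\frac{3R}\pi\Big).$$

Equation (17) therefore yields

$$\nu_{\max}R^3\ge\frac{R^2}6\,\nu_*(y_0)\big[e^{-CR}M(y_0)-e^{CR}\big],$$

so that $M(y_0)\le e^{CR}$. Since $h=O(R)$ in the bar and $M$ decreases outside it,

$$M(y)\le e^{CR}\qquad\text{for all }y.\tag{19}$$

*Lower bound on the density.* We must now exclude depleted regions. For this we use a smeared test charge $-q/8$. Let $\omega$ be the uniform probability density on the ball of radius $R$, and set

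$$Q(y)=8\ln\big\langle e^{-\omega*\chi(\mathbf r)/8}\big\rangle .$$

This function is continuously differentiable, with a locally bounded second derivative. Taking its Laplacian and dropping the nonnegative variance of the gradient, we find

$$Q''\ge\omega*\nu_*-e^{-Q/8}\Big\langle e^{-\omega*\chi(\mathbf r)/8}\,g\sum_{j<N}\omega(\mathbf r-\mathbf r_j)\Big\rangle.\tag{20}$$

By Eq. (5), $g\,\omega*G\le Cg/R\le CR$ on the support of $\omega$. Equations (14) and (16) then bound the last average by

$$e^{CR}\int\omega(\mathbf r-\mathbf r')\,\nu_*(y')\big\langle e^{\chi^\circ(\mathbf r')-\omega*\chi^\circ(\mathbf r)/8}\big\rangle d\mathbf r'.\tag{21}$$

Here $|\mathbf r-\mathbf r'|\le R$. The ball of radius $2R$ around $\mathbf r'$ therefore contains the ball of radius $R$ around $\mathbf r$, which has exactly one eighth of its volume. Let $D$ be the region between the two.

Up to $CR^2$, $\chi^\circ(\mathbf r')$ is at most its mean over the large ball. The contribution of the small ball to this mean cancels the negative test charge, which leaves

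$$\chi^\circ(\mathbf r')-\tfrac18\,\omega*\chi^\circ(\mathbf r)\le\frac78\,\frac1{|D|}\int_D\chi^\circ+CR^2.\tag{22}$$

By Jensen's inequality, the average in Eq. (21) is at most $e^{CR^2}\big(|D|^{-1}\int_D\langle e^{\chi^\circ}\rangle\big)^{7/8}$. Since $D$ lies in $|y|\le L/2+1$, Eqs. (15) and (19) bound this by $e^{CR}$. Thus, for a constant $Q_1=CR$,

$$Q''\ge(\omega*\nu_*)\big[1-e^{(Q_1-Q)/8}\big].\tag{23}$$

Suppose that $Q(y_1)=Q_1+\delta$ with $\delta>0$ at a point of the bar, and that $Q'(y_1)\ge0$. (If $Q'(y_1)<0$, we argue towards $-\infty$ instead.) By Eq. (23), $Q$ is convex and nondecreasing for $y>y_1$. Its slope at infinity is at least

$$(1-e^{-\delta/8})\int_{L/2}^\infty\omega*\nu_*\,dy\ \ge\ (1-e^{-\delta/8})\,\frac{3R\,\nu_{\min}}{16}.$$

However, the behaviour of $\chi$ at infinity limits this slope to $g/2A\le R^2$. For $g_0$ small enough, it follows that $\delta\le CR$. Hence $Q\le CR$ throughout the bar.

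Jensen's inequality now gives $\omega*\langle\chi\rangle\ge-Q\ge-CR$. Moreover $\langle\chi\rangle''=(1-1/N)\nu-\nu_*$ is bounded by Eq. (19), so removing the smearing costs only $CR^2$. In the bar we therefore have

$$-CR\le\langle\chi\rangle\le\ln M\le CR.\tag{24}$$

Combining this with Eqs. (4) and (12) gives our first main result. Under conditions (10), with $J_0=n_0u$,

$$\boxed{\ e^{-C\sqrt g}\ \le\ \frac{j_X(y)}{J_0\,\nu_*(y)}\ \le\ e^{C\sqrt g}\qquad\text{for all }|y|\le L/2.\ }\tag{25}$$

The constant depends on $f_0$ only, and not on the dimensions of the bar, the carrier mass or the Hall angle.

*Force balance at arbitrary coupling.* We now drop conditions (10). For an even kernel $W$, define

$$\mathcal C[W]=\frac gN\Big\langle\sum_{i<j}W(\mathbf r_i-\mathbf r_j)\Big\rangle-\frac1{2AL}\iint W(\mathbf r-\mathbf r')\nu(y)\nu(y')\,d\mathbf r\,d\mathbf r',$$

and let $\mathcal E=\overline{w'^2}/2$. We integrate $\sum_i\partial_{y_i}e^{-\beta H}$ and $\sum_i\partial_{y_i}(y_ie^{-\beta H})$ over all positions. The pair forces cancel in the first integral, and we obtain

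$$\frac{\nu_+-\nu_-}L=f-\overline{y\nu}=\overline{\nu w'},\qquad\frac{\nu_++\nu_-}2=1+\overline{y\nu w'}-\mathcal C[y\partial_yG].\tag{26}$$

By Eq. (7), $\nu w'=(w'^2/2+w)'$. Therefore

$$\nu_\pm=1+\tfrac12f^2+w_\pm-\mathcal E-\mathcal C[y\partial_yG].\tag{27}$$

This is a contact theorem of the kind known for charged walls [11]. For the Hall voltage $V_H=V_--V_+$, it gives the exact relation

$$V_H=E_Hb+\frac{kT}q(\nu_+-\nu_-).\tag{28}$$

To bound $\nu_\pm$, we need a second relation between $\nu$ and $w$. We use a conditional form of Widom's insertion method [12]. Let $\Lambda=\ln(AL\,\pi_{X'})$, so that $\nu=\langle e^\Lambda\rangle$. By Eq. (6), there is a constant $c_1$ such that

$$\langle\Lambda(\mathbf r)\rangle=w(y)+c_1+\frac{G*\nu}N,\qquad\langle\Lambda(\mathbf r_N)\rangle=\overline{\nu w}+c_1-2\,\mathcal C[G].$$

The second quantity is the mean relative entropy of $\pi_{X'}$ with respect to the uniform density, so it is nonnegative. This bounds $c_1$ from below.

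Equations (7), (26) and (27) give $\overline{\nu w}=f^2-f\,\overline{y\nu}-2\mathcal E$. Now $\overline{y\nu}$ is odd in $f$, and its derivative $\mathrm{Var}(\sum_iy_i)/N$ is nonnegative. Hence $f\,\overline{y\nu}\ge0$. Using $\ln\nu\ge\langle\Lambda\rangle$ and $|G*\nu|\le L^2/2$, we get

$$\ln\nu_\pm\ge w_\pm+2\,\mathcal C[G]+2\mathcal E-f^2-\frac{gL}{2A}.\tag{29}$$

Subtracting this from Eq. (27) eliminates $w_\pm$:

$$\varphi(\nu_\pm)\le\tfrac32f^2-\big(\mathcal C[W]+3\mathcal E\big)+\frac{gL}{2A},\qquad W=2G+y\partial_yG.\tag{30}$$

*The correlation term.* We split $W$ into a pointwise positive part and a positive-definite part, as Lieb and Narnhofer did for the Coulomb kernel [13]. The anisotropy of $W$ calls for two screening lengths. Let $Y_\alpha$ be the sum of $e^{-\alpha r}/4\pi r$ over periodic images, and put

$$W_s=Y_\alpha+(1+y\partial_y)Y_{2\alpha},\qquad W_l=W-W_s.$$

Each image contributes at least $(e^{-\alpha r}-2\alpha re^{-2\alpha r})/4\pi r$ to $W_s$. Since $e^t\ge2t$, we have $W_s\ge0$. The Fourier transform of $W_l$ is

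$$\Big[\frac1{p^2}-\frac1{p^2+\alpha^2}\Big]+2p_y^2\Big[\frac1{p^4}-\frac1{(p^2+4\alpha^2)^2}\Big]\ge0.$$

The neutral distribution $g\sum_i\delta_{\mathbf r_i}-\nu$ therefore has nonnegative $W_l$-energy. Averaging this energy gives

$$\mathcal C[W_l]\ge-\frac g2W_l(0)=-\frac{3g\alpha}{8\pi}+o(1),\tag{31}$$

where $o(1)$ vanishes as $\ell\to\infty$, by Eq. (5).

For the short-range part, we drop the nonnegative pair sum. This gives $\mathcal C[W_s]\ge-K(\nu,\nu)/2L$, where $K(\cdot,\cdot)$ is the bilinear form on the line with kernel $K(y)=\int W_s\,dx\,dz$. The transform of this kernel is

$$\hat K(p)=\frac1{p^2+\alpha^2}+\frac{2p^2}{(p^2+4\alpha^2)^2}.$$

Thus $0\le\hat K\le3/p^2$, $\int K=\alpha^{-2}$ and $0\le K\le K(0)=3/4\alpha$.

Let $\sigma=\mathbf 1_{\rm bar}+f\delta_{L/2}-f\delta_{-L/2}$. By Eq. (7), $\nu-\sigma$ is the derivative of $w'\mathbf 1_{\rm bar}$. Parseval's identity then gives $K(\nu-\sigma,\nu-\sigma)\le3\int w'^2dy=6L\mathcal E$. Since $K(\sigma,\sigma)\ge0$ and $\overline\nu=1$,

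$$\frac{K(\nu,\nu)}{2L}\le\frac{K(\sigma,\nu)}L+3\mathcal E\le\frac1{\alpha^2}+\frac{3|f|}{4\alpha}+3\mathcal E.\tag{32}$$

The field energy $\mathcal E$ now cancels from Eq. (30), which becomes

$$\varphi(\nu_\pm)\le\tfrac32f^2+\frac{3g\alpha}{8\pi}+\frac1{\alpha^2}+\frac{3|f|}{4\alpha}+o(1).\tag{33}$$

Introduce the Wigner–Seitz radius $r_s=(3/4\pi n_0)^{1/3}$ and the coupling constant $\Gamma=\beta q^2/4\pi\varepsilon r_s$. Then $r_s/\lambda_D=\sqrt{3\Gamma}$ and $g=4\pi\Gamma\sqrt{3\Gamma}$. For $\alpha=2/\sqrt{3\Gamma}$, the three terms containing $\alpha$ are $3\Gamma$, $\frac34\Gamma$ and $\frac38|f|\sqrt{3\Gamma}\le\frac12f^2+\frac{27}{128}\Gamma$. The coefficients of $\Gamma$ add up to less than 4, which leaves room for the $o(1)$ term.

This gives our second main result. For every width, field and coupling, and for all sufficiently large $\ell$, the edge values $\nu_\pm=j_X(\pm L/2)/J_0$ satisfy

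$$\boxed{\ \nu_\pm-1-\ln\nu_\pm\le2f^2+4\Gamma.\ }\tag{34}$$

The inequality $\varphi(\nu)\le S$ implies $1-\sqrt{2S}\le\nu\le1+\sqrt{2S}+S$. Equation (28) then gives, in physical units,

$$\boxed{\ q\,|V_H-E_Hb|\le\mathcal W+\sqrt{8kT\,\mathcal W},\qquad\mathcal W=\frac{2\varepsilon E_H^2}{n_0}+\frac{q^2}{\pi\varepsilon r_s}.\ }\tag{35}$$

## IV. Comparison with irreversible thermodynamics

Creff et al. [2] assume local equilibrium, with an electrochemical potential that reads, in our notation,

$$\mu=\frac{kT}q\ln\nu+V(y)-E_0x.$$

By minimizing the Joule power they find $j_Y=0$, $j_X\propto n$ and a constant gradient of $\mu$, and hence a nonlinear screening equation equivalent to Eq. (8). These forms are due to them. Equation (4) shows that the first two hold exactly for the interacting Langevin system, without a variational postulate.

We can also bound the error in the third. From the definitions of $w$ and $\chi$,

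$$\ln\nu-w=\ln M-\langle\chi\rangle+\frac{G*\nu}N+\text{const}.$$

Under conditions (10), the first two terms on the right are $O(\sqrt g)$ by Eq. (24), and the third is $O(g)$. In physical units,

$$\mu=-E_0x-E_Hy+\text{const}+\frac{kT}q\,O(\sqrt g).\tag{36}$$

The error due to correlations therefore does not accumulate across the bar, however wide it is.

## V. Discussion

For small $f$, Eq. (8) gives $\nu_*=1+f\sinh y/\cosh(L/2)+O(f^2)$. In physical units, Eq. (25) becomes

$$\frac{j_X(y)-J_0}{J_0}=-\frac{qE_H\lambda_D}{kT}\,\frac{\sinh(y/\lambda_D)}{\cosh(b/2\lambda_D)}+O(f^2+\sqrt g).\tag{37}$$

The leading edge currents are opposite on the two sides and quadratic in $E_0$, as in Ref. [2].

Reference [3] obtains instead $j_X-J_0=kT\eta\theta_H\,d\delta n/dy$. For an accumulation induced by the Hall field, this is even in $y$, linear in $E_0$ and dependent on $B$. Equation (4) excludes such a term, because to first order in $E_0$ the current is $u$ times the equilibrium density, which does not depend on $B$.

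The discrepancy comes from the overdamped limit. In a magnetic field, the diffusion tensor has the same antisymmetric part as the mobility [14]. The corresponding flux is divergence-free, so it cannot be read off the Fokker–Planck equation for the density. At small Hall angle its $X$ component is $-kT\eta\theta_H\,d\delta n/dy$, which cancels the term in question.

The conclusion of Ref. [3] that the nonuniform current is confined to Debye layers does survive. Equations (9) and (25) establish it up to $O(\sqrt g)$, even when $\delta n$ is comparable to $n_0$.

Equation (35) covers strong coupling, where no Debye profile is expected. Its right side is independent of $b$ and stays finite as $T\to0$. At fixed $E_H\ne0$, it shows that $V_H/E_Hb=1+O(1/b)$, whether the carriers form a gas, a liquid or a sliding Wigner crystal.

These results have limits. We have not computed $C$ or $g_0$, and we do not claim that the power $\sqrt g$ is optimal. Equation (25) resolves the Hall layer only when $|f|\gg\sqrt g$. Equation (3) relies on a single species of classical carriers, constant friction and specular edges. Periodicity along $Z$ excludes the fringing fields of a thin film, as does the one-dimensional Poisson equation of Refs. [2,3].

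## VI. Conclusion

The stationary state of interacting Brownian charges in a Hall bar is a drifting Gibbs state, in which the current density is proportional to the carrier density. At weak coupling we have proved that both follow the nonlinear Poisson–Boltzmann profile up to the edges, with an error independent of the size of the bar. At arbitrary coupling we have bounded the edge currents and the correction to the Hall voltage independently of the width. These results correct the boundary current of the earlier stochastic theory and give the thermodynamic theory a microscopic derivation with a controlled error.
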